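\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\sixj}[3]{\begin{Bmatrix}#1&#2&#3\\ j&j&j\end{Bmatrix}}
\newcommand{\eps}{\varepsilon}

\title{High-$l$ asymptotics of symbol correspondences\\ for spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
Rios and Straume proved that a sequence of spin-$j$ symbol correspondences
recovers the Poisson algebra of the $2$-sphere, on spherical harmonics of fixed
degrees, exactly when each characteristic number tends to $1$ as
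$n=2j\to\infty$. Here the degrees are allowed to grow with $n$. We show that the
Poisson algebra emerges uniformly for pairs of harmonics of degrees up to
$A_n\le B_n$ if and only if $A_nB_n=o(n)$ and the characteristic numbers satisfy
an explicit condition of slow variation. Beyond this threshold the Moyal product
takes over, and it describes the twisted products if and only if
$A_nB_n^2=o(n^2)$ and the same condition holds. Both results rest on a uniform
asymptotic formula, with error bound, for the Wigner $6j$ symbols with three
equal spins. The formula also gives estimates of optimal order in $n$ for the
twisted products of arbitrary smooth functions.

\section{Introduction}

The description of a quantum spin by functions on the $2$-sphere goes back to
Stratonovich \cite{St} and Berezin \cite{Be}, and was developed by V\'arilly and
Gracia-Bond\'ia \cite{VG}. Rios and Straume \cite{RS} classified all such
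descriptions. A spin-$j$ symbol correspondence is determined by $n=2j$ nonzero
real characteristic numbers $c_l^n$, and it turns the operator product into a
twisted product of functions. A sequence of correspondences is of Poisson type if
its twisted products and rescaled commutators tend to the pointwise product and
the Poisson bracket, on each fixed pair of spherical harmonics. Their main
asymptotic result \cite[Theorem 8.2.21]{RS} is
\begin{equation}\label{RS}
\text{Poisson type}\iff \lim_{n\to\infty}c_l^n=1\quad\text{for every } l .
\end{equation}
The case of degrees growing with $n$, which they call high-$l$ asymptotics, was
left open, together with their expectation that it would distinguish the
Stratonovich-Weyl correspondence from those of Berezin and Toeplitz. Later,
Alc\^antara and Rios related \eqref{RS} to the localization of symbols of pure
states \cite{AR1} and extended it to $SU(3)$ \cite{AR2}. There too, the Poisson
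property is tested on fixed polynomials.

The underlying $6j$ symbols have a longer history. For fixed degrees, convergence
of the structure constants was shown by Hoppe \cite{Ho} and by Freidel and Krasnov
\cite{FK}. Flandoli, Pappalettera and Viviani \cite{FPV} showed that it is of
second order and obtained upper bounds for the structure constants; see also
\cite{Do}. When all six entries grow proportionally, one has the Ponzano-Regge
formula \cite{PR}, proved by Roberts \cite{Ro}, and the semiclassical uniform
approximations of \cite{SG,LY}. For Berezin-Toeplitz quantization, first order
estimates in the operator norm were proved in \cite{BMS} and sharpened in
\cite{CP}. Finally, it is familiar to physicists that degrees $l\ll\sqrt n$ should
behave classically, while degrees $l\sim\sqrt n$ should see the Moyal plane
\cite{CMS,EW}. Thus the scale $\sqrt n$, and the cosine and sine that appear
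below, were anticipated by formal arguments. We know of no earlier proof of the
uniform error bound, the exact thresholds or the criteria for general
correspondences obtained here.

Our main result, Theorem \ref{main}, extends \eqref{RS} to degrees up to
$A_n\le B_n$. In the case $A_n=B_n=\Lambda_n$ it reads
\[
\text{Poisson type up to degree }\Lambda_n\iff
\Lambda_n=o(n^{1/2})\ \text{ and }\ \max_{l\le2\Lambda_n}|c_l^n-1|\to0 .
\]
In particular, no choice of correspondences moves the threshold $n^{1/2}$.
Theorem \ref{moyal} is the analogous criterion for the Moyal product, with the
larger threshold $n^{2/3}$. The standard Stratonovich-Weyl sequence attains both
thresholds, whereas the Berezin and Toeplitz sequences stop at the first.

In Section 2 we recall the necessary facts from \cite{RS} and derive a recursion
for the ratios of quantum to classical structure constants. In Section 3 we state
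the uniform asymptotic formula for these ratios and apply it to the standard
twisted product. In Section 4 we prove the two criteria, and a third one for
smooth functions. Section 5 contains closing comments. The proof of the asymptotic
formula is given in the Appendix.

\section{Preliminaries}

\subsection{Symbol correspondences and twisted products}

Throughout, $n=2j$ and $N=n+1$, and $K$ denotes a positive absolute constant whose
value may change from line to line. We write $\|\cdot\|$ for the $L^2$ norm of the
normalized area measure on $S^2$, $V_l$ for the span of the orthonormal spherical
harmonics $Y_l^m$, $|m|\le l$, and $\pi_l$ for the orthogonal projection onto
$V_l$. The Poisson bracket satisfies $\{x,y\}=z$.

Let $\mathbf e^j(l,m)$, $|m|\le l\le n$, be the coupled orthonormal basis of the
algebra of $N\times N$ matrices. The symbol correspondence with
\emph{characteristic numbers} $c_l=c_l^n\in\mathbb R\setminus\{0\}$, where
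$c_0=1$, is the linear map $\sqrt N\,\mathbf e^j(l,m)\mapsto c_lY_l^m$
\cite[Chapter 6]{RS}. Its \emph{dual} has characteristic numbers $1/c_l$. The
\emph{standard Stratonovich-Weyl} correspondence has $c_l\equiv1$ and is an
isometry for the norm $(\operatorname{tr}P^*P/N)^{1/2}$. The \emph{Berezin}
correspondence has
\begin{equation}\label{berezin}
c_l=\prod_{p=1}^l\sqrt{\frac{N-p}{N+p}}\ ,
\end{equation}
and its dual is the \emph{Toeplitz} correspondence.

The \emph{twisted product} $\star_c$ is the image of the matrix product. We extend
it to all functions by first projecting both factors onto
$V_0\oplus\dots\oplus V_n$, and we put
\[
f\circ_c g=\tfrac12(f\star_c g+g\star_c f),\qquad
\{f,g\}_c=\tfrac{N}{2i}(f\star_c g-g\star_c f).
\]
The subscript $1$ refers to the standard correspondence.

\subsection{Comparison with the classical products}

A triple $(a,b,l)$ of nonnegative integers is \emph{admissible} if
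$|a-b|\le l\le a+b$. For such a triple let $L=a+b+l$, $s=\lfloor L/2\rfloor$, and
\[
t(a,b,l)=\sqrt{\frac{(L-2a)!(L-2b)!(L-2l)!}{(L+1)!}}\;
\frac{s!}{(s-a)!(s-b)!(s-l)!}\cdot
\begin{cases}1,&L\text{ even},\\ L+1,&L\text{ odd}.\end{cases}
\]
By \cite[Chapters 4 and 7]{RS}, each of the three products below is equal to
\[
\sqrt{(2a+1)(2b+1)}\ \sum_l C^{a,b,l}_{m,m',m+m'}\,X_l\,Y_l^{m+m'},
\]
where $C$ is the Clebsch-Gordan coefficient, the sum is over admissible $l$, and
\begin{align*}
Y_a^mY_b^{m'}:&\quad X_l=(-1)^{(a+b-l)/2}\,t(a,b,l)&&\text{for $L$ even},\\
i\{Y_a^m,Y_b^{m'}\}:&\quad X_l=(-1)^{(a+b-l+1)/2}\,t(a,b,l)&&\text{for $L$ odd},\\
Y_a^m\star_cY_b^{m'}:&\quad X_l=(-1)^{n+l}\sqrt N\,\frac{c_l}{c_ac_b}\sixj abl
&&\text{for }a,b,l\le n,
\end{align*}
with $X_l=0$ in the remaining cases.

\begin{definition}
For an admissible triple with $a,b,l\le n$, let
\[
\rho(a,b,l)=\frac{(-1)^{n+\lceil L/2\rceil}}{t(a,b,l)}\sixj abl\cdot
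\begin{cases}N^{1/2},&L\text{ even},\\ N^{3/2},&L\text{ odd},\end{cases}
\qquad M(a,b,l)=\frac{c_l}{c_ac_b}\,\rho(a,b,l).
\]
If one of the degrees exceeds $n$, let $\rho=M=0$.
\end{definition}

Note that $\rho$ is symmetric in its three arguments. Exchanging the two factors
multiplies the Clebsch-Gordan coefficient by $(-1)^L$, so the formulae above give:

\begin{proposition}\label{mult}
For $f\in V_a$ and $g\in V_b$,
\[
f\circ_cg=\sum_{L\ \mathrm{even}}M(a,b,l)\,\pi_l(fg),\qquad
\{f,g\}_c=\sum_{L\ \mathrm{odd}}M(a,b,l)\,\pi_l\{f,g\}.
\]
The same sums with $M$ replaced by $1$ equal $fg$ and $\{f,g\}$.
\end{proposition}

We shall study $\rho$ through the three-term recursion for $6j$ symbols, whose use
in semiclassical analysis is due to Schulten and Gordon \cite{SG}. Set
$w_p=\sqrt{1-p^2/N^2}$.

\begin{lemma}\label{rec}
Let $a\ge b\ge1$ and $a+b\le n$. Put $\rho_k=\rho(a,b,a+b-k)$, $v_k=w_{a+b+1-k}$ and
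\begin{equation}\label{T}
T(x)=\frac{x\,(2a+1-x)(2b+1-x)(2a+2b+2-x)}{4N^2}.
\end{equation}
Then, for $0\le k\le b-1$, with $\rho_{-1}=0$,
\begin{align}
T(k+1)v_{k+1}\rho_{k+1}-T(k)v_k\rho_{k-1}&=\big(T(k+1)-T(k)\big)\rho_k
&&(k\text{ even}),\label{even}\\
v_{k+1}\rho_{k+1}-v_k\rho_{k-1}&=-\big(T(k+1)-T(k)\big)\rho_k
&&(k\text{ odd}).\label{odd}
\end{align}
\end{lemma}

\begin{proof}
Write $S(l)=\sixj abl$, $t(l)=t(a,b,l)$ and
$e(l)=\big[(l^2-(a-b)^2)((a+b+1)^2-l^2)\big]^{1/2}$. The recursion of \cite{SG}
(see \cite[\S34.5(iii)]{DLMF}), with three lower entries equal to $j$ and divided
by $Nl(l+1)$, is
\[
e(l+1)w_{l+1}S(l+1)+e(l)w_lS(l-1)
=-\frac{(2l+1)\big(a(a+1)+b(b+1)-l(l+1)\big)}{N}\,S(l).
\]
The numerator on the right equals $\frac12(e(l+1)^2-e(l)^2)$. Cancelling
factorials in the definition of $t$ shows that
\[
t(l)=\tfrac12e(l)\,t(l-1)=\tfrac12e(l+1)\,t(l+1)\qquad\text{when $a+b+l$ is odd}.
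\]
Now express $S$ through $\rho$ and divide by $t(l)$. Since $e(l+1)^2=4N^2T(k)$ and
$e(l)^2=4N^2T(k+1)$ for $l=a+b-k$, we obtain \eqref{even} and \eqref{odd}.
\end{proof}

\begin{lemma}\label{values}
If $a+b\le n$, then
\begin{equation}\label{stretched}
\rho(a,b,a+b)=\prod_{p=1}^a\frac{w_{b+p}}{w_p},\qquad\text{and, for $a,b\ge1$,}\quad
\rho(a,b,a+b-1)=\frac{\rho(a,b,a+b)}{w_{a+b}}.
\end{equation}
In particular $\rho(a,a,0)=1$, $\rho(1,b,b+1)=w_{b+1}/w_1$ and $\rho(1,b,b)=1/w_1$.
\end{lemma}

\begin{proof}
For $l=a+b$, Racah's formula \cite[Chapter 3]{RS} has a single term and gives
\[
\rho(a,b,a+b)=\left[N\,\frac{(n-a)!\,(n-b)!\,(n+a+b+1)!}
{(n+a+1)!\,(n+b+1)!\,(n-a-b)!}\right]^{1/2}.
\]
The first identity follows from $(n+l+1)!/(n-l)!=N^{2l+1}\prod_{p=1}^lw_p^2$. The
second is \eqref{even} with $k=0$.
\end{proof}

\subsection{Mean square norms}

For a bilinear map $\Gamma:V_a\times V_b\to L^2(S^2)$, let $|\Gamma|^2$ be the
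average of $\|\Gamma(Y_a^m,Y_b^{m'})\|^2$ over $m,m'$. Any other orthonormal bases
give the same value. For $s\ge0$ we also use the weighted Fourier algebra norms
\[
\|f\|_{(s)}=\sum_{l\ge0}(l+1)^s\sqrt{2l+1}\,\|\pi_lf\| .
\]
They define the usual topology of $C^\infty(S^2)$, and $\|f\|_\infty\le\|f\|_{(0)}$.

\begin{lemma}\label{ms}
(i) On $V_a\times V_b$, the pointwise product has $|\Gamma|=1$, and the Poisson
bracket has $|\Gamma|^2=\frac12a(a+1)b(b+1)$. If $a,b\le n$, then
\begin{equation}\label{sumrule}
|{\circ_1}|^2+N^{-2}\,|\{\cdot,\cdot\}_1|^2=1 .
\end{equation}
(ii) If $\Gamma$ is $SO(3)$-equivariant, then
$\|\Gamma(f,g)\|_{(s)}\le|\Gamma|\,\|f\|_{(s)}\|g\|_{(s)}$ for $f\in V_a$, $g\in V_b$.
\end{lemma}

\begin{proof}
(i) Let $Y$ run over a real orthonormal basis of $V_a$. By invariance,
$\sum Y^2=2a+1$, and $\sum dY\otimes dY$ is $\frac12a(a+1)(2a+1)$ times the metric.
Together with $\|\nabla g\|^2=b(b+1)\|g\|^2$, this gives the first two claims.
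Likewise, Schur's lemma gives
$N\sum_m\mathbf e^j(a,m)^*\mathbf e^j(a,m)=(2a+1)I$, so $|{\star_1}|=1$. Finally,
$f\star_1g=f\circ_1g+\frac iN\{f,g\}_1$, and the two summands are orthogonal by
Proposition \ref{mult}.

(ii) Let $P_l$ project $V_a\otimes V_b$ onto its unique summand isomorphic to
$V_l$. By Schur's lemma, $\|\pi_l\Gamma(f,g)\|=d_l\|P_l(f\otimes g)\|$ with
constants $d_l\ge0$, and $\sum_l(2l+1)d_l^2=(2a+1)(2b+1)|\Gamma|^2$. The
Cauchy-Schwarz inequality proves the claim for $s=0$. For $s>0$, use
$l+1\le(a+1)(b+1)$.
\end{proof}

\section{High-$l$ asymptotics of the standard twisted product}

\subsection{The uniform asymptotic formula}

For an admissible triple, let $\mathcal A$ be the area of the euclidean triangle
with sides $a+\frac12$, $b+\frac12$, $l+\frac12$, and put
\[
\theta=\theta(a,b,l)=\frac{2\mathcal A}{N},\qquad
\eps=\frac{(a+1)(b+1)(l+1)}{N^2}.
\]
By Heron's formula, $\theta^2=T(a+b-l+\frac12)$, with $T$ as in \eqref{T}.

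\begin{theorem}\label{asym}
There are absolute constants $\eps_0>0$ and $K$ such that, for every $n$ and every
admissible triple with $\eps\le\eps_0$,
\[
|\rho(a,b,l)-\cos\theta|\le K\eps\quad(L\text{ even}),\qquad
\Big|\rho(a,b,l)-\frac{\sin\theta}{\theta}\Big|\le\frac{K\eps}{1+\theta}
\quad(L\text{ odd}).
\]
\end{theorem}

The proof is in the Appendix.

\begin{remark}\label{plane}
Consider plane waves $f,g$ on $\mathbb R^2$ with wave vectors $\xi,\xi'$, and let
$\theta=|\xi\wedge\xi'|/N$. Their Moyal product, with $\hbar=2/N$, is
\[
\cos\theta\ fg+\frac iN\,\frac{\sin\theta}{\theta}\,\{f,g\},
\]
and $|\xi\wedge\xi'|$ is twice the area of the triangle with sides $|\xi|$,
$|\xi'|$, $|\xi+\xi'|$. Theorem \ref{asym} says that the standard twisted product
obeys the same law, one irreducible component at a time. The phase $\theta$ need
not stay bounded: for three degrees of order $\Lambda=o(n^{2/3})$, it may be of
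order $\Lambda^2/n$.
\end{remark}

\begin{remark}
The order $\eps$ of the error is attained by the triples $(1,b,b)$ with
$1\ll b\ll n$, because $\rho(1,b,b)=1/w_1$ while $\theta\sim3b/2N$. The proof of
Theorem \ref{moyal} will show that the error need not tend to $0$ when $\eps$ does
not.
\end{remark}

\begin{corollary}\label{near1}
Let $\lambda=(a+1)(b+1)/N$. If $\lambda\le\sqrt{\eps_0}$, then
$|\rho(a,b,l)-1|\le K\lambda^2$ for all admissible $l$.
\end{corollary}

\begin{proof}
We have $\theta\le\lambda$, and $\eps\le\lambda^2$ because $l+1\le(a+1)(b+1)$.
\end{proof}

For fixed degrees, this is the expansion from which \eqref{RS} is deduced in
\cite{RS}. In the arXiv version of \cite{RS}, that expansion relies on a summation
identity checked only by computer. Our argument does not use it.

\subsection{Estimates for arbitrary symbols}

\begin{theorem}\label{global}
For all $n$, all $s\ge0$ and $0\le r\le2$, and all $f,g$ for which the right sides
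are finite,
\begin{align*}
\|f\circ_1g-fg\|_{(s)}&\le KN^{-r}\,\|f\|_{(s+r)}\|g\|_{(s+r)},\\
\|\{f,g\}_1-\{f,g\}\|_{(s)}&\le KN^{-r}\,\|f\|_{(s+r+1)}\|g\|_{(s+r+1)} .
\end{align*}
Also in the case $r=0$, the left sides tend to $0$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Let $\Gamma$ and $\Gamma'$ be the two differences, restricted to $V_a\times V_b$,
and let $\lambda=(a+1)(b+1)/N$. We claim that
\[
|\Gamma|\le K\min(1,\lambda^2),\qquad |\Gamma'|\le K(a+1)(b+1)\min(1,\lambda^2).
\]
For $\lambda\le\sqrt{\eps_0}$, this follows from Proposition \ref{mult}, Corollary
\ref{near1} and Lemma \ref{ms}(i). For $\lambda>\sqrt{\eps_0}$, Lemma \ref{ms}(i)
gives $|\Gamma|\le2$ and $|\Gamma'|\le N+(a+1)(b+1)\le K(a+1)(b+1)$. Now use
$\min(1,\lambda^2)\le\lambda^r$, apply Lemma \ref{ms}(ii) and sum over $a,b$. The
last assertion follows by dominated convergence.
\end{proof}

\begin{remark}
No sequence of correspondences improves the rate $N^{-2}$, in either estimate.
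Indeed, by Lemma \ref{values}, for any characteristic numbers and $n\ge4$,
\[
\frac{M(1,2,1)M(1,1,2)}{M(1,1,0)}=\frac{N^2-4}{N^2-1},\qquad
\frac{M(2,2,3)M(2,3,2)}{M(2,2,1)M(1,1,1)}=\frac{N^2-9}{N^2-4}.
\]
\end{remark}

\section{Symbol correspondence sequences at high $l$}

From now on, $\mathbf W$ is a sequence of symbol correspondences, one for each
$n$, and all limits are taken as $n\to\infty$.

\begin{definition}
A \emph{window} $(A_n,B_n)$ is a pair of integer sequences with
$1\le A_n\le B_n\le n$ for large $n$. An admissible triple $(a,b,l)$ is \emph{in the
window} if $1\le a\le A_n$ and $1\le b\le B_n$. The \emph{oscillation} of
$\mathbf W$ on the window is
\[
\kappa_n=\max\Big\{\Big|\frac{c_l^n}{c_b^n}-1\Big|\ :\
0\le b\le B_n,\ \ 0\le l\le n,\ \ |l-b|\le A_n\Big\}.
\]
\end{definition}

Since $c_0=1$, the condition $\kappa_n\to0$ implies that $c_a\to1$ uniformly for
$a\le A_n$, and therefore that
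\begin{equation}\label{ratio}
c_l/(c_ac_b)=1+O(\kappa_n)\quad\text{for all triples in the window with }l\le n.
\end{equation}

\subsection{Sequences of Poisson type on a window}

The classical products vary in size with the degrees, so errors are measured
relative to them.

\begin{definition}\label{defP}
$\mathbf W$ is of \emph{Poisson type on the window} $(A_n,B_n)$ if there is a
sequence $\eta_n\to0$ such that
\[
\|f\circ_cg-fg\|\le\eta_n\|fg\|,\qquad
\|\{f,g\}_c-\{f,g\}\|\le\eta_n\|\{f,g\}\|
\]
for all $f\in V_a$ and $g\in V_b$ with $1\le a\le A_n$ and $1\le b\le B_n$.
\end{definition}

\begin{theorem}\label{main}
For every sequence $\mathbf W$ and every window, the following are equivalent:
\begin{itemize}
\item[(i)] $\mathbf W$ is of Poisson type on the window;
\item[(ii)] $M(a,b,l)\to1$ uniformly over the triples in the window;
\item[(iii)] $A_nB_n=o(n)$ and $\kappa_n\to0$.
\end{itemize}
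In this case, for large $n$, the errors in (i) and (ii) are at most
$\eta_n=K\big(\kappa_n+(A_nB_n/n)^2\big)$.
\end{theorem}

\begin{proof}
Corollary \ref{near1} and \eqref{ratio} show that (iii) implies (ii), with the
stated bound. By Proposition \ref{mult} and orthogonality, (ii) implies (i). Now
assume (i), and write $A=A_n$, $B=B_n$.

\emph{Step 1: highest weights.} The product of $(x+iy)^a$ and $(x+iy)^b$ lies in
$V_{a+b}$. Hence
\begin{equation}\label{top}
M(a,b,a+b)\to1\quad\text{uniformly for }1\le a\le A,\ 0\le b\le B,
\end{equation}
the case $b=0$ being trivial. In particular $A+B\le n$ for large $n$. Similarly,
the pair $z$, $x+iy$ gives $M(1,1,1)=1/(c_1w_1)\to1$, so $c_1\to1$.

\emph{Step 2: $B=o(n)$.} The function $zY_B^0$ has norm at most $1$, and its
component in $V_{B-1}$ has norm $B/\sqrt{4B^2-1}>\frac12$. Thus
$M(1,B,B-1)\to1$. By \eqref{top} and Lemma \ref{values},
\[
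\frac{w_B^2}{c_1^2w_1^2}=M(1,B,B-1)\,M(1,B-1,B)\to1 .
\]
So $w_B\to1$, as claimed.

\emph{Step 3: $c_a\to1$ uniformly for $a\le A$.} By \eqref{top} with $a=1$, the
numbers $c_1,\dots,c_{B+1}$ are positive for large $n$. Let $f$ be a combination
of a real orthonormal basis of $V_a$ with independent standard Gaussian
coefficients. Each value of $f$ is Gaussian with variance $2a+1$, so
\[
\mathbb E\|f^2\|^2=3(2a+1)^2=3\big(\mathbb E\|f\|^2\big)^2\le3\,\mathbb E\|f\|^4 .
\]
Hence there is a real $f\in V_a$ with $\|f\|=1$ and $\|f^2\|\le\sqrt3$. The mean
of $f\circ_cf-f^2$ is $M(a,a,0)-1=c_a^{-2}-1$. Therefore
$|c_a^{-2}-1|\le\sqrt3\,\eta_n$.

\emph{Step 4: smaller windows.} Let $1\le A'\le A$ with $A'B=O(n)$. By
\eqref{stretched} and Step 2, for $a\le A'$ and $b\le B$,
\[
\rho(a,b,a+b)=1+O(A'B^2/N^2)=1+o(1).
\]
With \eqref{top} and Step 3, this gives $c_{a+b}/c_b\to1$ uniformly for
$1\le a\le A'$ and $0\le b\le B$. So the oscillation of $\mathbf W$ on the window
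$(A',B)$ tends to $0$.

\emph{Step 5: $AB=o(n)$.} Suppose that $AB\ge\delta N$ along a subsequence, with
$\delta>0$. Along it, take $a=A'=\lceil\delta N/B\rceil\le A$ and $b=B$. By Step 4
and \eqref{ratio}, $c_l/(c_ac_b)\to1$ uniformly over the admissible $l$. It follows
from Proposition \ref{mult} and (i) that, uniformly for $f\in V_a$ and $g\in V_b$,
\[
\|f\circ_1g\|=(1+o(1))\|fg\|,\qquad\|\{f,g\}_1\|=(1+o(1))\|\{f,g\}\| .
\]
Then Lemma \ref{ms}(i) yields the contradiction
\[
1=(1+o(1))\Big(1+\frac{a(a+1)b(b+1)}{2N^2}\Big)\ge(1+o(1))\Big(1+\frac{\delta^2}2\Big).
\]
Thus $AB=o(n)$, and Step 4 with $A'=A$ gives $\kappa_n\to0$.
\end{proof}

\begin{remark}
By Proposition \ref{mult}, Poisson type in the sense of \cite{RS} is condition
(ii) on every constant window. Hence \eqref{RS} is the constant case of Theorem
\ref{main}. Replacing $c_l$ by $(-1)^lc_l$ preserves $\circ_c$ and reverses the
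sign of $\{\cdot,\cdot\}_c$, which gives the anti-Poisson version.
\end{remark}

\begin{remark}
By Lemma \ref{ms}, the conditions of Theorem \ref{main} also give estimates in the
sup-norm. For arbitrary polynomials $f,g$ of degrees at most $A_n,B_n$,
\[
\|f\circ_cg-fg\|_\infty\le\eta_n\|f\|_{(0)}\|g\|_{(0)},\qquad
\|\{f,g\}_c-\{f,g\}\|_\infty\le\eta_n\|f\|_{(1)}\|g\|_{(1)} .
\]
\end{remark}

\subsection{Sequences of Moyal type on a window}

Remark \ref{plane} suggests what should replace the Poisson algebra on larger
windows.

\begin{definition}
$\mathbf W$ is of \emph{Moyal type on the window} $(A_n,B_n)$ if, uniformly over
the triples in the window,
\[
M(a,b,l)-\cos\theta\to0\quad(L\text{ even}),\qquad
(1+\theta)\Big(M(a,b,l)-\frac{\sin\theta}\theta\Big)\to0\quad(L\text{ odd}).
\]
\end{definition}

\begin{theorem}\label{moyal}
$\mathbf W$ is of Moyal type on the window $(A_n,B_n)$ if and only if
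$A_nB_n^2=o(n^2)$ and $\kappa_n\to0$.
\end{theorem}

\begin{proof}
Write $A=A_n$, $B=B_n$. If $AB^2=o(n^2)$, then $\eps\to0$ uniformly in the window.
So sufficiency follows from Theorem \ref{asym} and \eqref{ratio}.

Conversely, assume Moyal type. For $1\le b<n$ we have $M(1,b,b)=1/(c_1w_1)$,
independently of $b$. Taking $b=1$ gives $c_1\to1$. Taking $b=\lceil B/2\rceil$ then
gives $\sin\theta/\theta\to1$ for $\theta=\theta(1,b,b)\ge b/N$. Hence $B=o(n)$. It
follows that $\theta\to0$ uniformly on the triples $(1,b,b+1)$ and $(a,a,0)$ in the
window, so $M\to1$ on them. The former show that $c_1,\dots,c_{B+1}$ are positive
for large $n$. The latter then show that $c_a\to1$ uniformly for $a\le A$.

Suppose that $AB^2\ge\delta N^2$ along a subsequence, with $0<\delta\le1$, and work
along it. Since $B=o(n)$, both $A$ and $B$ tend to infinity. Let
$b=\lfloor B/2\rfloor$. As $a$ runs from $1$ to $\min(A,b)$, the quantity
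$ab(a+b)/N^2$ increases, in steps of size $o(1)$, from $o(1)$ to at least
$(1+o(1))\delta/8$. So we can choose $a\le\min(A,b)$ with
\[
ab(a+b)/N^2\to\tau:=\delta/10,
\]
and then $a\to\infty$. Heron's formula gives $\theta(a,b,a+b)^2\to\tau$. Since
$a+b=o(n)$, \eqref{stretched} gives
\[
\log\rho(a,b,a+b)^2=-(1+o(1))\sum_{p=1}^a\frac{(b+p)^2-p^2}{N^2}\ \to\ -\tau .
\]
Both $(a,b,a+b)$ and $(a,a+b,b)$ are in the window, and
\[
M(a,b,a+b)\,M(a,a+b,b)=\rho(a,b,a+b)^2/c_a^2\to e^{-\tau}.
\]
But Moyal type makes this limit $\cos^2\sqrt\tau$, which is strictly smaller than
$e^{-\tau}$ for $0<\tau\le1$. This contradiction proves that $AB^2=o(n^2)$.

Now $\rho$ and $\cos\theta$ both tend to $1$ uniformly on the triples $(a,b,a+b)$ in
the window. Hence $c_{a+b}/c_b\to1$ uniformly, and so $\kappa_n\to0$.
\end{proof}

For $A_n=B_n$, the two theorems take the following form.

\begin{corollary}
$\mathbf W$ is of Poisson type, resp.\ Moyal type, on the window
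$(\Lambda_n,\Lambda_n)$ if and only if $\Lambda_n=o(n^{1/2})$, resp.\
$\Lambda_n=o(n^{2/3})$, and $\max_{l\le2\Lambda_n}|c_l^n-1|\to0$.
\end{corollary}

\begin{example}
The standard Stratonovich-Weyl sequence has $\kappa_n=0$. So it is of Poisson type
exactly when $A_nB_n=o(n)$, and of Moyal type exactly when $A_nB_n^2=o(n^2)$. The
same holds whenever $\max_{l\le n}|c_l^n-1|\to0$. This includes all the positive
sequences said to be of Bohr type in \cite{RS}.
\end{example}

\begin{example}
For the Berezin sequence, \eqref{berezin} gives
$\log(c_{p-1}/c_p)=\operatorname{artanh}(p/N)$. The sum of these terms over
$B_n-A_n<p\le B_n$ is at least $A_nB_n/2N$. If $A_nB_n=o(n)$, any sum of at most
$A_n$ terms with $p\le2B_n$ is $O(A_nB_n/N)$. Hence $\kappa_n\to0$ if and only if
$A_nB_n=o(n)$, and likewise for the Toeplitz sequence. So both sequences are of
Poisson type on every window on which any sequence is. However, they are not of
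Moyal type on any other window.
\end{example}

\subsection{Sequences of smooth Poisson type}

\begin{definition}
$\mathbf W$ is of \emph{smooth Poisson type} if $f\circ_cg\to fg$ and
$\{f,g\}_c\to\{f,g\}$ uniformly on $S^2$, for all $f,g\in C^\infty(S^2)$.
\end{definition}

\begin{theorem}\label{smooth}
$\mathbf W$ and its dual are both of smooth Poisson type if and only if
$c_l^n\to1$ for every $l$ and there is $r\ge0$ such that
\begin{equation}\label{poly}
(l+1)^{-r}\le|c_l^n|\le(l+1)^r\qquad\text{for all }l\le n.
\end{equation}
In this case the limits hold in $C^\infty(S^2)$. The lower bound in \eqref{poly}
is already necessary for $\mathbf W$ alone to be of smooth Poisson type.
\end{theorem}

\begin{proof}
Under \eqref{poly}, $|c_l/(c_ac_b)|\le((a+1)(b+1))^{2r}$ for admissible triples. By
Theorem \ref{global} with exponent $0$ and Lemma \ref{ms}, applied on each
$V_a\times V_b$,
\[
\|f\circ_cg\|_{(s)}+\|\{f,g\}_c\|_{(s)}\le K\|f\|_{(s+2r+1)}\|g\|_{(s+2r+1)}
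\]
for all $n$ and $s$. If also $c_l^n\to1$, the required limits hold for polynomials
by Theorem \ref{main}, and hence in $C^\infty(S^2)$ by density. The hypotheses are
unchanged on passing to the dual.

Conversely, let $\mathbf W$ be of smooth Poisson type. Then $c_l^n\to1$ by Theorem
\ref{main} on constant windows. By the Banach-Steinhaus theorem for bilinear maps
on Fr\'echet spaces, there are $s$ and $D$ such that
\begin{equation}\label{BS}
\|f\circ_cg\|_\infty\le D\,\|f\|_{(s)}\|g\|_{(s)}\qquad\text{for all }n,f,g.
\end{equation}
The mean of $Y_l^0\circ_cY_l^0$ is $c_l^{-2}$, so $c_l^{-2}\le D(2l+1)(l+1)^{2s}$.
Since $c_0=1$, this is the lower bound in \eqref{poly}, for a suitable $r$. The
same argument for the dual gives the upper bound.
\end{proof}

A polynomial upper bound on $|c_l^n|$ also appears in \cite{AR1}, as a sufficient
condition for classical localization of a sequence of Poisson type.

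\begin{example}
Neither the Berezin nor the Toeplitz sequence is of smooth Poisson type. For the
former, $c_n^n=\binom{2n+1}{n}^{-1/2}$ violates the lower bound in \eqref{poly}.
For the latter, \eqref{berezin} and \eqref{stretched} give
\[
(x+iy)^a\circ_c(x+iy)^a=\prod_{p=1}^a\frac{N+a+p}{N+p}\ (x+iy)^{2a}.
\]
For $a=\lfloor n/2\rfloor$ the product grows exponentially in $n$, contradicting
\eqref{BS}.
\end{example}

\section{Conclusion}

Criterion \eqref{RS} is the first of three regimes. While the product of the two
degrees is $o(n)$, the Poisson algebra emerges from precisely those correspondences
whose characteristic numbers vary slowly. While the product of the smaller degree
and the square of the larger one is $o(n^2)$, the same condition selects the Moyal
product. Beyond this, neither description holds for any sequence of
correspondences. The distinction expected in \cite{RS} between the
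Stratonovich-Weyl sequence and the Berezin and Toeplitz sequences appears exactly
at the passage from the first regime to the second. It is also visible on fixed
smooth functions.

We have not given an asymptotic formula in the third regime, which contains the
degrees proportional to $n$ and is governed by the semiclassical approximations of
\cite{PR,SG,LY}. Lemma \ref{rec} is exact, and may be useful for obtaining error
bounds there as well.

\appendix
\section{Appendix: a proof of Theorem \ref{asym}}

We show that the cosine and sine nearly solve the recursion of Lemma \ref{rec},
and then that the recursion is stable. We write $X\lesssim Y$ for $X\le KY$, and
$X\asymp Y$ if also $Y\lesssim X$. The constant $\eps_0\le1/16$ is taken
sufficiently small.

By symmetry we may assume $l\ge a\ge b$. If $b=0$, then $\rho=1$ and
$\theta^2\le\eps$, and we are done. So let $b\ge1$. Then
$\eps\asymp a^2b/N^2$, and $(a+b)^2/N^2\le4\eps/b\le1/4$, so Lemma \ref{rec}
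applies. We keep $\eps$ fixed and estimate $\rho_k$ for all $0\le k\le b$. This
range includes $k=a+b-l$.

\subsection{The coefficients}

For $\frac12\le y\le b+1$, the last three factors in \eqref{T} are comparable to
$a$, $b$ and $a$, respectively. Hence, for such $y$, for $m=1,2,3$ and for
$1\le k\le b$,
\begin{equation}\label{Tb}
T(y)\asymp y\eps,\qquad |T^{(m)}(y)|\lesssim\eps\,b^{1-m},\qquad
0\le1-v_k\le4\eps/b .
\end{equation}
Put $\theta_k=T(k+\frac12)^{1/2}\asymp\sqrt{(k+1)\eps}$ for $0\le k\le b$. For
$1\le k\le b$, put
\[
\omega_k=1+\theta_k,\qquad
h_k=\frac{T(k+1)-T(k)}{\theta_k},\qquad
\sigma_k=\frac{\eps}{\theta_k\omega_k^2}+\frac{\theta_k}{b\,\omega_k}.
\]
By \eqref{Tb}, $|h_k|\lesssim\eps/\theta_k\lesssim\sqrt\eps$, so we may assume
$|h_k|\le1$. Moreover, for $k<b$,
\begin{equation}\label{hvar}
|h_{k+1}-h_k|\lesssim\frac{\eps}{b\,\theta_k}+\frac{\eps^2}{\theta_k^3}\lesssim k^{-3/2}.
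\end{equation}
Comparing sums with integrals, and using $k\le b$, we also get
\begin{equation}\label{sums}
\sum_{i=1}^k|h_i|\lesssim\theta_k,\qquad
\sum_{i=1}^k\sigma_i\lesssim\int_0^{k\eps}\frac{d\tau}{\sqrt\tau\,(1+\tau)}
+\min(1,\theta_k)\lesssim\min(1,\theta_k).
\end{equation}

\subsection{The approximate solution}

The entire functions $\mathcal C(\tau)=\cos\sqrt\tau$ and
$\mathcal S(\tau)=\sin\sqrt\tau/\sqrt\tau$ satisfy
\begin{equation}\label{ode}
2\mathcal C'=-\mathcal S,\qquad \mathcal S+2\tau\mathcal S'=\mathcal C .
\end{equation}
For $\tau\ge0$ and $0\le m\le3$, we have
$|\mathcal C^{(m)}|\lesssim(1+\sqrt\tau)^{-m}$ and
$|\mathcal S^{(m)}|\lesssim(1+\sqrt\tau)^{-m-1}$. Let $F(y)=\mathcal C(T(y))$ and
$H(y)=\mathcal S(T(y))$, and define
\[
\hat\rho_k=F(k+\tfrac12),\quad u_k=\rho_k-\hat\rho_k\quad(k\text{ even});\qquad
\hat\rho_k=H(k+\tfrac12),\quad u_k=\theta_k(\rho_k-\hat\rho_k)\quad(k\text{ odd}).
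\]
The theorem amounts to the estimates
\begin{equation}\label{goal}
|u_k|\lesssim\eps\quad\text{for all }k\le b,\qquad
|u_k|\lesssim\eps\,\theta_k\quad\text{for odd }k\le b.
\end{equation}
By \eqref{stretched}, each of $\rho_0,\rho_1$ is a product of at most $2b+1$ factors
$1+O(\eps/b)$. Also $\hat\rho_0,\hat\rho_1=1+O(\eps)$. So \eqref{goal} holds for
$k=0,1$.

Now fix $1\le k\le b-1$. Write $x=k+\frac12$, $\theta=\theta_k$, $\omega=\omega_k$ and
$\gamma=\eps/\omega+1/b\lesssim1$. For $|y-x|\le1$ we have $T(y)\asymp\theta^2$. The
chain rule and \eqref{Tb} give, for such $y$ and $m=1,2,3$,
\begin{equation}\label{FH}
|F^{(m)}(y)|\lesssim\frac{\eps}{\omega}\gamma^{m-1},\qquad
|H^{(m)}(y)|\lesssim\frac{\eps}{\omega^2}\gamma^{m-1},\qquad
|H(y)-F(x)|\lesssim\frac{\theta^2}{\omega^2}.
\end{equation}
Let $r_k$ be the left side minus the right side of \eqref{even} or \eqref{odd},
according to the parity of $k$, with $\rho$ replaced by $\hat\rho$ and
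$v_k,v_{k+1}$ replaced by $1$. Then $r_k=\psi(1)-\psi(-1)$, where
\[
\psi(s)=\begin{cases}
T(x+\frac s2)\,\big(H(x+s)-F(x)\big),&k\text{ even},\\[2pt]
F(x+s)+T(x+\frac s2)\,H(x),&k\text{ odd}.
\end{cases}
\]
In both cases $\psi'(0)=0$, by \eqref{ode}. So Taylor's formula gives
$|r_k|\le\frac13\sup_{|s|\le1}|\psi'''(s)|$. By \eqref{Tb} and \eqref{FH}, for $k$
even,
\begin{equation}\label{reven}
|r_k|\lesssim\frac{\theta^2\eps\gamma^2}{\omega^2}+\frac{\eps^2\gamma}{\omega^2}
+\frac{\eps^2}{b\,\omega^2}+\frac{\eps\,\theta^2}{b^2\omega^2}
\lesssim\eps\,\theta\,\sigma_k ,
\end{equation}
and for $k$ odd,
\begin{equation}\label{rodd}
|r_k|\lesssim\frac{\eps\gamma^2}{\omega}+\frac{\eps}{b^2\omega}
\lesssim\eps\Big(\sigma_k+\frac1b\Big).
\end{equation}

\subsection{Stability of the recursion}

Substitute $\rho=\hat\rho+(\rho-\hat\rho)$ in Lemma \ref{rec}, and divide by
$\theta_k$ when $k$ is even. For $1\le k\le b-1$, this gives
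\begin{equation}\label{ueq}
p_ku_{k+1}=q_ku_{k-1}+(-1)^kh_ku_k+\zeta_k .
\end{equation}
For $k$ odd, $p_k=v_{k+1}$, $q_k=v_k$ and
$\zeta_k=-r_k+(1-v_{k+1})\hat\rho_{k+1}-(1-v_k)\hat\rho_{k-1}$. For $k$ even,
\[
p_k=\frac{T(k+1)\,v_{k+1}}{\theta_k\theta_{k+1}},\qquad
q_k=\frac{T(k)\,v_k}{\theta_{k-1}\theta_k},
\]
\[
\theta_k\zeta_k=-r_k+T(k+1)(1-v_{k+1})\hat\rho_{k+1}-T(k)(1-v_k)\hat\rho_{k-1},
\]
and here $|\hat\rho_{k\pm1}|\lesssim1/\omega_k$. From \eqref{Tb}, \eqref{reven} and
\eqref{rodd},
\begin{equation}\label{zeta}
|\zeta_k|\lesssim\eps\,\sigma_k\quad(k\text{ even}),\qquad
|\zeta_k|\lesssim\eps\,(\sigma_k+1/b)\quad(k\text{ odd}).
\end{equation}
By \eqref{sums}, $\sum_k|\zeta_k|\lesssim\eps$.

On $[k-\frac12,k+\frac32]$, each of the four linear factors of $T$ is at least
$k/2$, so $-16/k^2\le(\log T)''\le0$. Hence the quotients
$T(k+1)/(\theta_k\theta_{k+1})$ and $T(k)/(\theta_{k-1}\theta_k)$ lie in
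$[1,e^{2/k^2}]$. For either parity of $k$, we conclude that $p_k\ge\frac12$ and
\[
|p_k-1|+|q_k-1|\lesssim\alpha_k:=k^{-3/2}+1/b,\qquad\text{where}\quad
\sum_{k=1}^{b}\alpha_k\lesssim1 .
\]
Thus \eqref{ueq} becomes
\begin{equation}\label{ueq2}
u_{k+1}=u_{k-1}+(-1)^kh_ku_k+\xi_k,\qquad
|\xi_k|\lesssim\alpha_k\big(|u_{k-1}|+|h_ku_k|\big)+|\zeta_k| .
\end{equation}

For $|h|\le1$, the norm $Q_h(U,V)=(U^2+V^2+hUV)^{1/2}$ on $\mathbb R^2$ is uniformly
equivalent to the euclidean norm. Direct computation shows that, for $|h'|\le1$,
\[
Q_{-h}(V,\,U+hV)=Q_h(U,V),\qquad Q_{h'}\le(1+|h-h'|)\,Q_h .
\]
Let $E_k=Q_{(-1)^kh_k}(u_{k-1},u_k)$. These two relations, with \eqref{hvar} and
\eqref{ueq2}, give
\[
E_{k+1}\le(1+K\alpha_k)E_k+K|\zeta_k| .
\]
Iterating, $E_k\lesssim E_1+\sum_i|\zeta_i|\lesssim\eps$ for all $1\le k\le b$. This
is the first estimate in \eqref{goal}.

Finally, let $k$ be even, $2\le k\le b-1$. Inserting $|u_k|\lesssim\eps$ and
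\eqref{zeta} into \eqref{ueq2}, we get
\[
|u_{k+1}|\le(1+K\alpha_k)|u_{k-1}|+K\eps\,(|h_k|+\sigma_k).
\]
Iterating over even indices and using \eqref{sums},
\[
|u_{k+1}|\lesssim|u_1|+\eps\sum_{i=1}^k(|h_i|+\sigma_i)\lesssim\eps\,\theta_{k+1}.
\]
This is the second estimate in \eqref{goal}, and Theorem \ref{asym} is proved.
\qed

\end{document}
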